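\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{\mathbb{C}}
\def\h{\mathcal{H}}
\def\kk{\mathcal{K}}
\def\m{\mathcal{M}}
\def\n{\mathcal{N}}
\def\oo{\mathcal{O}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\uj{\mathcal{U}_J}
\def\lie{\mathfrak{u}_J}
\def\ep{\varepsilon}
\newcommand{\ort}{[\perp]}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{On the geometry of operator orbits in Krein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be an arbitrary finite tuple of bounded operators on a separable Krein space with fundamental symmetry $J$, and consider its orbit under the $J$-unitary group. It is shown that the tangent space of the orbit is closed if and only if $T$ is a $J$-orthogonal sum of copies of finitely many tuples of matrices. The orbit is an analytic submanifold if and only if it is locally closed, if and only if the action has local continuous cross sections, and these conditions force $T$ to be such a sum. The orbit is closed if and only if $T$ and $T^\#$ generate a finite dimensional semisimple algebra.

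The same results follow for joint similarity orbits in Hilbert space. The orbits which are submanifolds are determined explicitly for all tuples on Pontryagin spaces, and for all $J$-selfadjoint operators on Krein spaces.
\end{abstract}

\section{Introduction}

Consider a separable Krein space $\h$, a fundamental symmetry $J$, and the group $\uj$ of bounded $J$-unitary operators. Every tuple $T=(T_1,\dots,T_d)\in L(\h)^d$ has an orbit and an orbit map,
\[
\oo_T=\{\,UTU^\#\,:\,U\in\uj\,\},\qquad p_T:\uj\to\oo_T,\quad p_T(U)=UTU^\#,
\]
where $\#$ denotes the $J$-adjoint and $\oo_T$ carries the norm topology. Chiumiento, Maestripieri and Mart\'{\i}nez Per\'{\i}a \cite{CMM} proved that if $T$ is a $J$-normal projection, then $p_T$ has local continuous cross sections, and $\oo_T$ is an analytic submanifold of $L(\h)$ and a component of the set of $J$-normal projections. They also observed that cross sections in operator theory are usually built one example at a time. The subject of this paper is the general question: which tuples have orbits of this kind?

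For $J=I$ the answer is known. The unitary orbit of an operator is closed \cite{V}, has local cross sections \cite{DF}, or is a submanifold \cite{AS2}, exactly when the operator generates a finite dimensional C$^*$-algebra. The similarity orbit of a single operator is also understood. Apostol \cite{Ap} characterized the inner derivations with closed range, Fialkow and Herrero \cite[Theorem 16.1]{AFHV} the orbits with local cross sections, and Andruchow and Stojanoff \cite{AS1} the orbits which are submanifolds. The cross section problem for tuples was posed in 1990 by Andruchow, Fialkow, Herrero, Pecuch Herrero and Stojanoff \cite{AFHPS}. They solved it for unitary orbits, and gave a conjecture and partial results for joint similarity orbits. Closed joint similarity orbits had been studied by Curto and Herrero \cite{CH}. The Krein space problem contains both the unitary and the similarity problems.

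Say that $T$ is \emph{of finite type} if, up to an isomorphism of Krein spaces,
\begin{equation}\label{model}
\h=\bigoplus_{i=1}^r\m_i\otimes\kk_i,\qquad T=\bigoplus_{i=1}^r A_i\otimes I,
\end{equation}
where $A_i$ is a tuple on a finite dimensional Krein space $\m_i$, and $\kk_i$ is a Hilbert space. The following is proved, with no assumption on $T$.
\begin{itemize}
\item The tangent space of $\oo_T$ is closed if and only if $T$ is of finite type. This is also the condition for $\oo_T$ to be an immersed analytic homogeneous space (Theorem \ref{tangent}).
\item $\oo_T$ is an analytic submanifold if and only if it is locally closed, if and only if $p_T$ has local continuous cross sections. In this case $T$ is of finite type (Theorem \ref{submanifold}).
\item $\oo_T$ is closed if and only if $T$ and $T^\#$ generate a finite dimensional semisimple algebra (Theorem \ref{closed}).
\end{itemize}
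For a $J$-normal projection the last algebra is a quotient of $\CC^4$, which accounts for the cross sections and the submanifold structure found in \cite{CMM}. The three statements carry over to joint similarity orbits (Corollary \ref{similarity}); in particular, Apostol's theorem holds for noncommuting tuples. The main point is the necessity of finite type. The implications which start from a finite dimensional model are more elementary, and some of them may overlap with the partial results of \cite{AFHPS,CH}. No claim is made here about the exact wording of the conjecture in \cite{AFHPS}.

The classical tools do not apply directly. The group $\uj$ does not preserve Hilbert space adjoints, it is not separable, and tuples have no Jordan form. The proof works instead with the subspaces of $\h^m$ defined by linear equations whose coefficients are polynomials in $T$. A category argument shows that they vary continuously along a locally closed orbit. Voiculescu's theorem turns this continuity into chain conditions, and the chain conditions produce the matrices $A_i$. These subspaces come from the model theory of modules \cite{P}, where the chain conditions describe the endofinite modules of Crawley-Boevey \cite{CB}.

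Not every tuple of finite type has an embedded orbit. In general, embedding is reduced to the continuity of finitely many nullspaces (Lemma \ref{criterion}), which is a criterion and not a list. Explicit answers are obtained in two cases. On a Pontryagin space, $\oo_T$ is a submanifold exactly when $T$ and $T^\#$ generate a finite dimensional algebra (Corollary \ref{pontryagin}). For a $J$-selfadjoint operator on any Krein space, the answer is a list of sets of signed Jordan blocks (Theorem \ref{selfadjoint}). It differs from the list for similarity orbits, and also from what finite dimensional degenerations would predict (Remark \ref{swindle}).

The paper is organized in the following way. Section 2 fixes the notation and discusses tuples of finite type. The necessity of finite type is proved in Section 3. Section 4 contains the geometric theorems, and Section 5 treats $J$-selfadjoint operators.

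\section{Preliminaries}

All spaces are complex and separable. The indefinite inner product of $\h$ is $[x,y]=\langle Jx,y\rangle$, so that $X^\#=JX^*J$. The symbols $R(X)$, $N(X)$ and $P_V$ denote the range, the nullspace and the orthogonal projection onto a closed subspace $V$. Operators on $\h$, including $J$, act diagonally on $\h^m$. An isomorphism of Krein spaces is a bounded invertible map preserving the indefinite inner products. The properties studied here are invariant under isomorphisms, so the fundamental symmetry may be changed when convenient.

\subsection{Tuples and their orbits}

The group $\uj$ is a Banach-Lie group with Lie algebra $\lie=\{X:X^\#=-X\}$, and $\log U\in\lie$ whenever $U\in\uj$ and $\|U-I\|<1$, see \cite[Section 2.1]{CMM}. Given a tuple $T$, let $\A_T$ be the unital algebra generated by its entries and their $J$-adjoints, and set
\[
\delta_T:L(\h)\to L(\h)^d,\qquad \delta_T(X)=XT-TX.
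\]
The \emph{tangent space} of $\oo_T$ at $T$ is $\delta_T(\lie)$. The map $p_T$ is open if and only if every sequence $S_k\to T$ in $\oo_T$ has the form $S_k=U_kTU_k^\#$ with $U_k\to I$ in $\uj$.

Replacing each entry $T_j$ by the pair $\frac12(T_j+T_j^\#)$, $\frac1{2i}(T_j-T_j^\#)$ is a real linear isomorphism which commutes with the action. Hence, \emph{in the proofs, tuples on Krein spaces may and will be assumed to have $J$-selfadjoint entries}. Then $\delta_T$ maps $\lie$ to $J$-selfadjoint tuples and $i\lie$ to $J$-antihermitian tuples. Thus the tangent space is closed if and only if $\delta_T$ has closed range.

\begin{lem}\label{root}
Let $T$ and $S_k$ be $J$-selfadjoint tuples such that $G_kT=S_kG_k$, where $G_k\to I$. Then $S_k=U_kTU_k^\#$ for large $k$, with $U_k\to I$ in $\uj$.
\end{lem}
\begin{proof}
Since $TG_k^\#=G_k^\#S_k$, the operator $G_k^\#G_k$ commutes with $T$. Take $U_k=G_k(G_k^\#G_k)^{-1/2}$, where the root is given by the binomial series.
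\end{proof}

\begin{rem}\label{semisimple}
Let $\rho_k\to\rho$ be unital representations on $\h$ of a finite dimensional semisimple algebra, with matrix units $e^a_{ij}$. Then $G_k=\sum_{a,i}\rho_k(e^a_{i1})\rho(e^a_{1i})$ satisfies $G_k\rho=\rho_kG_k$ and $G_k\to I$.
\end{rem}

\subsection{Tuples of finite type}

A tuple $T$ is of finite type if and only if $\A_T$ and some fundamental symmetry $J'$ generate a finite dimensional algebra. Indeed, that algebra is a C$^*$-algebra for the inner product $[J'\cdot,\cdot]$, and its decomposition into irreducible representations gives \eqref{model}. The converse is clear. The next lemma shows that the inner product can be ignored in \eqref{model}. Its proof adapts the usual reduction of hermitian forms modulo the radical \cite{QSS}.

\begin{lem}\label{forms}
Suppose that a $J$-selfadjoint tuple $T$ is similar to $\bigoplus_{i=1}^rA_i\otimes I$ on $\bigoplus_i\m_i\otimes\kk_i$, where the $\m_i$ are finite dimensional Hilbert spaces. Then $T$ is of finite type.
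\end{lem}
\begin{proof}
One can assume that $\kk_i\neq0$ and that the $A_i$ are indecomposable and pairwise non-similar. Identify $T$ with the direct sum. Then $[x,y]=\langle Gx,y\rangle$, where $G=G^*$ is invertible and $GT=T^*G$.

By Fitting's lemma, the non-invertible intertwiners between two indecomposable tuples of matrices form a subspace, of codimension one if the tuples are similar. Each block of an intertwiner between two sums like $T$ or $T^*$ is a finite sum of operators $b\otimes g$, where $b$ is an intertwiner of matrix tuples. Call the intertwiner \emph{radical} if all these $b$ can be chosen non-invertible. Radical intertwiners are stable under adjoints and under composition with arbitrary intertwiners. Those from $T$ to $T$ are nilpotent, because the Jacobson radical of the commutant of $\bigoplus_iA_i$ is nilpotent.

As $G$ is invertible, for each $i$ there is a unique $i'$ such that $A_i$ is similar to $A_{i'}^*$. Choose similarities $b_i:\m_i\to\m_{i'}$ with $b_{i'}=b_i^*$. This is possible also when $i'=i$, since the real or the imaginary part of an invertible intertwiner is invertible. There is a unique decomposition $G=G_0+G_1$, with $G_1$ radical and $G_0=\sum_ib_i\otimes g_i$, $g_i\in L(\kk_i,\kk_{i'})$. It follows that $G_0$ is selfadjoint and invertible, and $g_{i'}=g_i^*$.

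The operator $W=(I+G_0^{-1}G_1)^{1/2}$, given by a finite binomial series, commutes with $T$ and satisfies $W^*G_0W=G$. So one can assume $G=G_0$. A further congruence by $\bigoplus_iI\otimes|g_i|^{1/2}$ makes every $g_i$ unitary. If $i'=i$, the two eigenspaces of the symmetry $g_i$ give summands as in \eqref{model}, with Gram matrices $\pm b_i$ on $\m_i$. If $i'\neq i$, identifying $\kk_{i'}$ with $\kk_i$ through $g_i$ gives the summand $(\m_i\oplus\m_{i'})\otimes\kk_i$.
\end{proof}

\section{The structure of a tuple with a smooth orbit}

\subsection{Definable subspaces}

A \emph{matrix polynomial} is a rectangular matrix whose entries are polynomials in $d$ noncommuting variables. If $L$ is one, then $L(T)^\#$ is again a matrix polynomial in $T$. A subspace of $\h^m$ is \emph{definable} if it has the form
\begin{equation}\label{pp}
\phi(T)=\{\,x\in\h^m\,:\,L(T)x\in R(L'(T))\,\}
\end{equation}
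for matrix polynomials $L,L'$. Equivalently, it is a coordinate projection of the nullspace of a matrix polynomial in $T$. This class is stable under finite sums, intersections and products, and under images and preimages by matrix polynomials in $T$. The choice of the subspace $Q$ in the next proof follows Gabber's construction of projective covers \cite[Proposition 2.14]{D}.

\begin{prop}\label{algebraic}
Suppose that all definable subspaces are closed, and that those of each $\h^m$ satisfy the descending chain condition. Then $T$ is of finite type.
\end{prop}
\begin{proof}
The subspace \eqref{pp} is the $J$-orthogonal companion of $L(T)^\#N(L'(T)^\#)$, which is definable and therefore closed. Hence $V\mapsto V^{\ort}$ is an order reversing involution of the definable subspaces, and the ascending chain condition holds too. Fix a maximal chain of definable subspaces
\[
0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_l=\h .
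\]

A \emph{factor} is a quotient $V/W$ of definable subspaces. It is \emph{simple} if it is nonzero and no definable subspace lies strictly between $W$ and $V$. A linear map $f:V/W\to V'/W'$ is \emph{definable} if $\{(x,x')\in V\times V':f(x+W)=x'+W'\}$ is definable. Such maps are bounded, by the closed graph theorem. They are stable under linear combinations, composition and inversion, and they preserve definability under images and preimages. So a nonzero definable map between simple factors is invertible. A definable endomorphism $f$ of a simple factor is scalar, since $f-\lambda$ is not invertible for $\lambda\in\sigma(f)$.

Divide $\{1,\dots,l\}$ into classes according to definable isomorphism of the simple factors $F_j=V_j/V_{j-1}$. Fix a class $C$, and definable isomorphisms $\theta_j:F_j\to F$, $j\in C$, onto one of its factors. The families $(x_j)_{j\in C}$ such that $x_j\in V_j$ and $\theta_j(x_j+V_{j-1})$ does not depend on $j$ form a definable subspace. The common value is a definable map $q$ of this subspace onto $F$. Let $Q$ be minimal among its definable subspaces with $q(Q)=F$. Since $F$ is simple, every proper definable subspace of $Q$ lies in $Q'=Q\cap N(q)$.

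Let $\m_C$ be the space of definable maps $Q\to\h$. The coordinate maps $f_j$, $j\in C$, belong to it. They are linearly independent, because $f_j$ maps into $V_j$ but not into $V_{j-1}$. To see that they span, take $0\ne f\in\m_C$, and let $j$ be least with $f(Q)\subseteq V_j$. The induced map $\bar f:Q\to F_j$ is onto and $N(\bar f)\subseteq Q'$. Thus $\bar f(Q')\neq F_j$, so $\bar f(Q')=0$, and $\bar f$ induces a definable isomorphism of $F$ onto $F_j$. Hence $j\in C$ and $\bar f=\lambda\theta_j^{-1}q$ for a scalar $\lambda$. Then $f-\lambda f_j$ maps into $V_{j-1}$, and induction on $j$ applies.

Composition with the entries of $T$ defines a tuple $A_C$ on the finite dimensional space $\m_C$. Put $\kk_C=Q\ominus Q'$. The bounded operator
\[
\bigoplus_C\m_C\otimes\kk_C\to\h,\qquad f\otimes x\mapsto f(x),
\]
intertwines $\bigoplus_CA_C\otimes I$ with $T$. For $j\in C$, it maps $f_j\otimes\kk_C$ bijectively onto a complement of $V_{j-1}$ in $V_j$. So it is invertible, and Lemma \ref{forms} ends the proof.
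\end{proof}

\subsection{Weakly null sequences}

Voiculescu's theorem \cite{V} will be used in the following form. Let $\B\subseteq L(\h)$ be a separable C$^*$-algebra containing $I$, and let $\pi$ be a unital representation of $\B$ on a separable space $\kk$ which vanishes on the compact operators in $\B$. Then there are unitaries $Z_k:\h\to\h\oplus\kk$ with $\|Z_kbZ_k^*-b\oplus\pi(b)\|\to0$ for all $b\in\B$. It allows one to make a weakly null sequence converge.

\begin{lem}\label{absorb}
Let $(x_k)$ be a weakly null sequence of unit vectors in $\h^m$. After passing to a subsequence, there are unitary operators $U_k$ commuting with $J$ such that both $U_kTU_k^*$ and $U_kx_k$ converge in norm.
\end{lem}
\begin{proof}
The algebra generated by $\mathcal G=\{J,T_1,\dots,T_d\}$ is selfadjoint. Let $\B$ be its closure, and write $x_k=(x_k^1,\dots,x_k^m)$. Along a subsequence, $\langle bx_k^i,x_k^j\rangle$ converges for all $b\in\B$ and all $i,j$. The GNS construction gives a unital representation $\pi$ on a space $\kk$, and a unit vector $\xi\in\kk^m$, such that these limits equal $\langle\pi(b)\xi^i,\xi^j\rangle$ and $\kk_0=\sum_i\pi(\B)\xi^i$ is dense. As $(x_k)$ is weakly null, $\pi$ vanishes on compact operators.

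Write each vector of a Hamel basis of $\kk_0$ as $\sum_i\pi(b_i)\xi^i$, and send it to $\sum_ib_ix_k^i$. This defines linear maps $v_k:\kk_0\to\h$ such that, for $y,z\in\kk_0$ and $b\in\B$,
\[
\langle v_ky,v_kz\rangle\to\langle y,z\rangle,\qquad bv_ky-v_k\pi(b)y\to0,\qquad v_k\xi-x_k\to0 .
\]
Given $\ep>0$, there is a finite rank operator $0\le e\le I$ with range in $\kk_0$, such that $e\xi=\xi$ and $\|\pi(b)e-e\pi(b)\|<\ep$ for $b\in\mathcal G$. Indeed, the convex hull of a sequence of finite rank projections increasing to $I$ is quasicentral \cite[Theorem 1]{Ar}. Then $\limsup_k\|v_ke\|\le1$, and for $b\in\mathcal G$ the norm of
\[
bv_ke-v_ke\pi(b)=(bv_k-v_k\pi(b))e+v_k(\pi(b)e-e\pi(b))
\]
has upper limit at most $\ep$. Let $\ep\to0$, normalize and pass to a subsequence. This yields contractions $c_k:\kk\to\h$ with $c_k\xi-x_k\to0$ and $\|bc_k-c_k\pi(b)\|\to0$ for all $b\in\B$. The unitary operators
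\[
R_k=\begin{pmatrix}(I-c_kc_k^*)^{1/2}&-c_k\\ c_k^*&(I-c_k^*c_k)^{1/2}\end{pmatrix}
\]
asymptotically commute with each $b\oplus\pi(b)$. Moreover $R_k(x_k,0)\to(0,\xi)$, because the inner product of these unit vectors is $\langle x_k,c_k\xi\rangle\to1$.

Fix $k$. By Voiculescu's theorem, there is a unitary $Z:\h\to\h\oplus\kk^{(\infty)}$ which intertwines $b$ and $b\oplus\pi(b)^{(\infty)}$ up to $1/k$, for $b\in\mathcal G$. Let
$Y_j:\h\oplus\kk^{(\infty)}\to(\h\oplus\kk^{(\infty)})\oplus\kk$
be the unitary which moves the $j$-th copy of $\kk$ to the last summand and shifts the later copies back. It is an exact intertwiner, and $Y_jz\to(z,0)$ for every $z$. For large $j$, the unitary $W_k=(Z^*\oplus I)Y_jZ$ thus satisfies $\|W_kx_k-(x_k,0)\|<1/k$, and it intertwines $b$ and $b\oplus\pi(b)$ up to $2/k$.

For $U_k=R_kW_k$ one has $U_kx_k\to(0,\xi)$ and $U_kbU_k^*\to b\oplus\pi(b)$. Close symmetries are conjugate by a unitary close to $I$, so one can arrange that $U_kJU_k^*=J\oplus\pi(J)$ for all $k$, after discarding finitely many terms. Finally, replace $U_k$ by $U_1^*U_k$.
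\end{proof}

\subsection{Continuity of subspaces along an orbit}

A \emph{field} on $\oo_T$ assigns to each $S\in\oo_T$ a closed subspace $V(S)\subseteq\h^m$, in such a way that $V(USU^\#)=UV(S)$ for $U\in\uj$. Let $S_k\to S$ in $\oo_T$. The field is \emph{upper continuous} along this sequence if every weak limit of vectors $y_k\in V(S_k)$ lies in $V(S)$. It is \emph{lower continuous} along it if $\dist(y,V(S_k))\to0$ for all $y\in V(S)$. When no sequence is mentioned, all convergent sequences are meant. For instance, $S\mapsto N(L(S))$ is upper continuous for every matrix polynomial $L$.

\begin{lem}\label{baire}
If $\oo_T$ is locally closed, every upper continuous field on $\oo_T$ is lower continuous.
\end{lem}
\begin{proof}
By weak compactness, each function $f_y(S)=\dist(y,V(S))$ is lower semicontinuous. So its points of discontinuity form a meagre subset of the Baire space $\oo_T$. Since $\h^m$ is separable and $|f_y-f_z|\le\|y-z\|$, there is a point at which all the $f_y$ are continuous. The field is lower continuous along the sequences converging to that point. The group acts transitively by homeomorphisms, so the same holds at every point.
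\end{proof}

The main result of this section can now be proved.

\begin{teo}\label{structure}
If $\oo_T$ is locally closed, or if its tangent space is closed, then $T$ is of finite type.
\end{teo}
\begin{proof}
First consider any convergent sequence
\begin{equation}\label{seq}
S_k=U_kTU_k^*\to S,\qquad U_k\text{ unitary},\quad U_kJ=JU_k .
\end{equation}
If $\oo_T$ is locally closed, then $S\in\oo_T$, because the tuples $U_k^*SU_k$ lie in $\overline{\oo_T}$ and converge to $T$.

Suppose instead that $\delta_T$ has closed range. As $\|\delta_T(U_l^*U_k)\|=\|S_k-S_l\|$, there are operators $X_{kl}$ commuting with $T$ such that $\|X_{kl}-U_l^*U_k\|\le C\|S_k-S_l\|$, for a fixed $C$. A weak cluster point $G_k$ of $U_lX_{kl}U_k^*$, as $l\to\infty$, satisfies $G_kS_k=SG_k$ and $\|G_k-I\|\le C\|S_k-S\|$. By Lemma \ref{root}, $S_k=W_kSW_k^\#$ for large $k$, with $W_k\to I$ in $\uj$. So in this case $S\in\oo_T$, and every field is upper and lower continuous along \eqref{seq}.

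In both cases, therefore, the fields $N(L(\cdot))$ are lower continuous along \eqref{seq}. It remains to verify the hypotheses of Proposition \ref{algebraic}.

Suppose that some $L(T)$ does not have closed range. There are unit vectors $x_k\perp N(L(T))$ with $L(T)x_k\to0$, and they tend weakly to zero. Lemma \ref{absorb} gives a sequence \eqref{seq} with $U_kx_k\to x$. Then $L(S)x=0$, while $\dist(x,N(L(S_k)))\to1$, a contradiction. Thus all the ranges $R(L(T))$, and hence all definable subspaces, are closed. The same is then true at every point of $\oo_T$.

It follows that the fields \eqref{pp} can be written as
\[
\phi(S)=\{\,y\,:\,[L(S)y,w]=0\ \text{ for all }w\in N(L'(S)^\#)\,\}.
\]
If $\oo_T$ is locally closed, the lower continuity of $N(L'(\cdot)^\#)$ shows that $\phi$ is upper continuous. Any intersection of such fields is then upper continuous, and lower continuous by Lemma \ref{baire}. So, under either hypothesis, the fields $\phi$ and their intersections are upper and lower continuous along \eqref{seq}.

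Suppose finally that $\phi_1(T)\supsetneq\phi_2(T)\supsetneq\cdots$, and put $V=\bigcap_j\phi_j$. Choose unit vectors $x_k\in\phi_k(T)\ominus\phi_{k+1}(T)$. They are orthonormal, so Lemma \ref{absorb} gives a sequence \eqref{seq} with $U_kx_k\to x$. For fixed $j$ and large $k$ one has $U_kx_k\in\phi_j(S_k)$. Hence $x\in V(S)$. But $U_kx_k\perp V(S_k)$, which contradicts the lower continuity of $V$.
\end{proof}

\section{Differential structure of the orbits}

Two standard facts will be used. The quotient of a Banach-Lie group by a Banach-Lie subgroup with complemented Lie algebra is an analytic manifold, and the quotient map is a submersion \cite[Theorem 8.19]{U}. An analytic immersion which is a homeomorphism onto its image is bianalytic onto a submanifold \cite[Proposition 8.7]{U}. Here the differentials of an immersion are injective and have closed complemented ranges.

\begin{teo}\label{tangent}
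For $T\in L(\h)^d$, the following conditions are equivalent:
\begin{enumerate}
\item[i)] The tangent space $\delta_T(\lie)$ is closed.
\item[ii)] $T$ is of finite type.
\item[iii)] With the quotient topology, $\oo_T$ is a real analytic homogeneous space of $\uj$, and its inclusion in $L(\h)^d$ is an immersion.
\end{enumerate}
\end{teo}
\begin{proof}
Clearly iii) implies i), and i) implies ii) by Theorem \ref{structure}. Assume \eqref{model}. Then $L(\h)=\bigoplus_{i,j}L(\m_j,\m_i)\otimes L(\kk_j,\kk_i)$, and $\delta_T=\bigoplus_{i,j}\delta_{ij}\otimes\mathrm{id}$, where the $\delta_{ij}$ act between finite dimensional spaces. Generalized inverses of the $\delta_{ij}$ give a bounded map $\Phi$ with $\delta_T\Phi\delta_T=\delta_T$. Following $\Phi$ by $X\mapsto\frac12(X-X^\#)$ gives a generalized inverse of $\delta_T|_{\lie}$. So this restriction has complemented nullspace and closed complemented range.

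The logarithm of a $J$-unitary which is close to $I$ and commutes with $T$ lies in that nullspace. Hence the isotropy group of $T$ is a Banach-Lie subgroup with complemented Lie algebra, and iii) follows.
\end{proof}

For $T$ as in \eqref{model}, consider the spaces of intertwiners
\[
V_i(S)=\{\,X\in L(\m_i,\h)\,:\,XA_i=SX\,\},\qquad S\in\oo_T .
\]
Once $L(\m_i,\h)$ is identified with $\h^{\dim\m_i}$, they are nullspaces of matrix polynomials in $S$.

\begin{lem}\label{criterion}
Let $T$ be of finite type. Then $p_T$ is open if and only if, for $i=1,\dots,r$,
\begin{equation}\label{gap}
\|(I-P_{V_i(S)})P_{V_i(T)}\|\to0\quad\text{as }S\to T\text{ in }\oo_T .
\end{equation}
\end{lem}
\begin{proof}
Necessity follows from $V_i(UTU^\#)=UV_i(T)$. Conversely, for $y\in\kk_i$ let $X_y\in V_i(T)$ be the map $x\mapsto x\otimes y$. Define $G_S(x\otimes y)=(P_{V_i(S)}X_y)(x)$ for $x\in\m_i$. Then $G_ST=SG_S$, and \eqref{gap} gives $\|G_S-I\|\to0$. Apply Lemma \ref{root}.
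\end{proof}

\begin{teo}\label{submanifold}
For $T\in L(\h)^d$, the following conditions are equivalent:
\begin{enumerate}
\item[i)] $\oo_T$ is locally closed.
\item[ii)] $p_T$ is open.
\item[iii)] $p_T$ has local continuous cross sections.
\item[iv)] $\oo_T$ is a real analytic submanifold of $L(\h)^d$.
\end{enumerate}
If they hold, then $T$ is of finite type and $p_T$ has local analytic cross sections.
\end{teo}
\begin{proof}
It is clear that iii) implies ii) and that iv) implies i).

Assume ii). Choose $\eta_j\downarrow0$ such that each point of $\oo_T$ at distance less than $\eta_j$ from $T$ is $UTU^\#$ with $\|U-I\|<2^{-j}$. Let $S_1\in\overline{\oo_T}$ satisfy $\|S_1-T\|<\eta_1$. Given $S_j\in\overline{\oo_T}$ with $\|S_j-T\|<\eta_j$, approximate it by points of $\oo_T$. This gives $U_j\in\uj$ with $\|U_j-I\|<2^{-j}$, such that $S_{j+1}=U_j^\#S_jU_j$ satisfies $\|S_{j+1}-T\|<\eta_{j+1}$. The products $U_1\cdots U_j$ converge to some $U\in\uj$, and $S_1=UTU^\#$. So i) holds.

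Assume i). By Theorem \ref{structure}, $T$ has the form \eqref{model}, and one can take $J=\bigoplus_jJ_j\otimes I$. If \eqref{gap} fails, there are $S_k\to T$ in $\oo_T$ and unit vectors $X_k\in V_i(T)$ with $\dist(X_k,V_i(S_k))\ge c>0$. The range of $X_k$ lies in $\bigoplus_j\m_j\otimes\kk_{jk}$, for subspaces $\kk_{jk}\subseteq\kk_j$ of dimension at most $\dim\m_i\dim\m_j$. Unitaries $W_k=\bigoplus_jI\otimes W_{jk}$ move these ranges into one finite dimensional subspace, and they commute with $T$ and $J$. Along a subsequence, $W_kX_k\to X\in V_i(T)$. Then $W_kS_kW_k^*\to T$ and $\liminf\dist(X,V_i(W_kS_kW_k^*))\ge c$, contrary to Lemma \ref{baire}.

Hence $p_T$ is open, and the immersion of Theorem \ref{tangent} is a homeomorphism onto $\oo_T$. So $\oo_T$ is a submanifold and $p_T$ is an analytic submersion onto it. This proves iii), iv) and the last assertion.
\end{proof}

\begin{teo}\label{closed}
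The orbit $\oo_T$ is closed if and only if $\A_T$ is finite dimensional and semisimple.
\end{teo}
\begin{proof}
Let $\A_T$ be finite dimensional and semisimple, and let $S_k\to S$ with $S_k\in\oo_T$. These tuples satisfy all the polynomial relations of $T$, so they define representations $\rho_k\to\rho$ of $\A_T$. Remark \ref{semisimple} and Lemma \ref{root} give $S\in\oo_T$.

Conversely, if $\oo_T$ is closed, then $\A_T$ is finite dimensional by Theorem \ref{structure}. Suppose that its radical is nonzero, and let $\mathcal I$ be the last nonzero power of the radical. Then $\mathcal I^\#=\mathcal I$ and $\mathcal I^2=0$. The closed span $\n$ of $\mathcal I\h$ is $J$-neutral, $\mathcal I$ vanishes on $\n^{\ort}$, and both subspaces are invariant under $T$. Thus $T$ is upper triangular with respect to
\[
\h=\n\oplus(\n^{\ort}\ominus\n)\oplus J\n .
\]
The operators $U_t=t\oplus1\oplus t^{-1}$, $t>0$, are $J$-unitary. As $t\to0$, $U_tTU_t^\#$ converges to the diagonal part $S$ of $T$. If $q$ is a polynomial with $0\neq q(T)\in\mathcal I$, then $q(S)=0$. So $S\notin\oo_T$, a contradiction.
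\end{proof}

In particular, the orbits can be the components of a closed invariant set of tuples, as happens in \cite{CMM}, only if $\A_T$ is finite dimensional and semisimple for every $T$ in the set.

\begin{coro}\label{pontryagin}
If $\h$ is a Pontryagin space, all the conditions of Theorems \ref{tangent} and \ref{submanifold} are equivalent to $\dim\A_T<\infty$.
\end{coro}
\begin{proof}
Each condition implies $\dim\A_T<\infty$. Conversely, suppose that $\A_T$ and $\h_-=N(J+I)$ are finite dimensional. The finite dimensional space $\m$ spanned by $\A_T\h_-$ is invariant under $T$ and $J$, and so is $\m^{\ort}=\m^\perp$, on which $J=I$. Hence $T$ is of finite type. The radical $\mathcal R$ of $\A_T$ vanishes on $\m^\perp$, where $\A_T$ acts as a C$^*$-algebra. So $\mathcal R$ consists of finite rank operators. By Wedderburn's theorem, $\A_T=\A_0\dotplus\mathcal R$ for a unital semisimple subalgebra $\A_0$.

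Let $S_k=U_kTU_k^\#\to T$. By Remark \ref{semisimple}, there are $G_k\to I$ such that $W_k=G_k^{-1}U_k$ commutes with $\A_0$. Given a matrix polynomial $L$, write $L(T)=L_0+L_1$, with entries in $\A_0$ and $\mathcal R$ respectively. Put $\n=N(L(T))$ and $\n_k=W_k\n$. The intersection of $\n$ and $N(L_0)$ has finite codimension in both, and $W_kN(L_0)=N(L_0)$. Therefore $\n\cap\n_k$ has the same finite codimension in $\n$ and in $\n_k$, which implies
\[
\|(I-P_{\n_k})P_\n\|=\|(I-P_\n)P_{\n_k}\| .
\]
The right side tends to zero, since $L(T)$ has closed range and $W_kL(T)W_k^{-1}\to L(T)$. As $N(L(S_k))=G_k\n_k$, condition \eqref{gap} holds.
\end{proof}

\begin{coro}\label{similarity}
Let $B$ be a finite tuple of operators on a Hilbert space $\kk$, and let $\mathcal S(B)=\{GBG^{-1}:G\in Gl(\kk)\}$.
\begin{enumerate}
\item[i)] $\delta_B$ has closed range if and only if $B$ is similar to a finite sum $\bigoplus_iA_i\otimes I$, where the $A_i$ are tuples of matrices.
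\item[ii)] $\mathcal S(B)$ is locally closed if and only if its orbit map is open, if and only if that map has local continuous cross sections, if and only if $\mathcal S(B)$ is a complex submanifold. In this case $B$ is as in i).
\item[iii)] $\mathcal S(B)$ is closed if and only if the unital algebra generated by $B$ is finite dimensional and semisimple.
\end{enumerate}
\end{coro}
\begin{proof}
Let $\h=\kk\oplus\kk$, $J(x,y)=(y,x)$, $P=I\oplus0$ and $T=(P,B\oplus0)$. Then $P^\#=I-P$, and $\A_T$ is the direct sum of the unital algebras generated by $B$ and $B^*$. The isotropy group of $P$ is $\{G\oplus(G^*)^{-1}:G\in Gl(\kk)\}$. So $T$ is of finite type exactly when $B$ is as in i). The map $\delta_{(T,T^\#)}$ preserves diagonal and off-diagonal block matrices. It is bounded below on the latter, and acts as $\delta_B\oplus\delta_{B^*}$ on the former. Hence i) follows from Theorem \ref{tangent}.

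Since $\A_P=\CC^2$, the orbit $\oo_P$ is closed and has a local continuous cross section at $P$. Conjugation by this section identifies the part of $\oo_T$ over a neighborhood $\mathcal V$ of $P$ in $\oo_P$ with $\mathcal V\times\mathcal S(B)$, and the corresponding part of $\overline{\oo_T}$ with $\mathcal V\times\overline{\mathcal S(B)}$. Thus closedness, local closedness, openness of the orbit map and the existence of local cross sections hold for $\mathcal S(B)$ exactly when they hold for $\oo_T$. Now apply Theorems \ref{submanifold} and \ref{closed}. If the orbit map is open, the proof of Theorem \ref{tangent}, with $Gl(\kk)$ in place of $\uj$, shows that $\mathcal S(B)$ is a complex submanifold.
\end{proof}

\section{The orbit of a $J$-selfadjoint operator}

For $k\ge1$ and $\ep=\pm$, the \emph{block} $k^\ep$, of length $k$ and sign $\ep$, is the nilpotent Jordan cell on $\CC^k$ with the inner product $[x,y]=\ep\sum_jx_j\bar y_{k+1-j}$. By the finite dimensional canonical form \cite[Theorem 5.1.1]{GLR}, a $J$-selfadjoint operator $T$ of finite type is a sum of copies of finitely many operators $\lambda+k^\ep$ with $\lambda$ real, and of pairs of Jordan cells at non-real points $\lambda,\bar\lambda$. The multiplicity of $\lambda+k^\ep$ is an invariant: it is the number of positive squares of $\ep[(T-\lambda)^{k-1}x,x]$ on $N((T-\lambda)^k)$.

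A \emph{change of signs} reverses the signs of all blocks of odd length, of all blocks of even length, of both, or of neither. For a nilpotent operator, these changes correspond to replacing $(T,J)$ by $(\pm T,\pm J)$.

\begin{defi}
A set $\Lambda$ of positive integers is \emph{sparse} if it has at most one even element, at most two odd elements, and its maximum is even when it has three elements.

Let $\Sigma$ be a finite set of blocks, with greatest length $n$ (and $n=0$ if it is empty). It is \emph{rigid} if, after a change of signs, the lengths of its negative blocks form a sparse set $\Lambda$ and one of the following holds:
\begin{enumerate}
\item[a)] $\Sigma$ has no positive block, except possibly $n^+$.
\item[b)] The positive blocks of $\Sigma$ are $n^+$ and $(n-1)^+$. The number $c=\max\Lambda$ is the only element of $\Lambda$ with the parity of $n-1$, and $c-1\notin\Lambda\cup\{0\}$.
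\end{enumerate}
\end{defi}

In the next two subsections, $T$ is a nilpotent $J$-selfadjoint operator of finite type, and $\Sigma$ is the set of its blocks of infinite multiplicity. The fundamental symmetry is the one given by the block decomposition. Congruences $\equiv$ are modulo $2$, and $\kappa_\pm$ counts positive and negative eigenvalues. If $A$ is the block $k^\ep$ and $t=\max(k-j,0)$, then
\begin{equation}\label{inertia}
\kappa_\ep(JA^j)=\lceil t/2\rceil,\qquad\kappa_{-\ep}(JA^j)=\lfloor t/2\rfloor .
\end{equation}

\subsection{Rigid sets give submanifolds}

For a selfadjoint operator $X$, let $r_\eta(X)\in\{0,1,\dots,\infty\}$ be the rank of its spectral projection for $(0,\eta)$. Suppose that $X$ has closed range, that $C(t)$ is a path of invertible operators, and that $\eta\notin\sigma(C(t)^*XC(t))$ for all $t$. The nonzero spectrum stays locally uniformly away from $0$, so the spectral projection is norm continuous and $r_\eta(C(t)^*XC(t))$ is constant.

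As a consequence, let $X_\nu\to X$ be selfadjoint, all with closed range, and let $C_\nu\to C$ be invertible. Then, for each small $\eta$,
\begin{equation}\label{congr}
r_\eta(C_\nu^*X_\nu C_\nu)=r_\eta(X_\nu)\quad\text{for large }\nu .
\end{equation}
To see this, take a path $C(t)$ of invertible operators from $I$ to $C$, and use the paths $C(t)+t(C_\nu-C)$. Note also that two small values of $\eta$ give the same number $r_\eta(X_\nu)$ for large $\nu$.

Fix a sequence $S_\nu\to T$ in $\oo_T$. For small $\eta$ and large $\nu$, define the \emph{defects}
\[
D(k^\ep)=r_\eta(\ep JS_\nu^{k-1}).
\]
They vanish for $k=1$, and for $k>h$ if $T^h=0$. A \emph{chain} is a constant or alternating sequence of signs $(\ep_k)$.

\begin{lem}\label{defects}
Let $(\ep_k)$ be a chain and $1\le a\le b$. If $k^{\ep_k}\notin\Sigma$ for $a\le k<b$, then for large $\nu$,
\begin{equation}\label{balance}
D(a^{\ep_a})+D((b+1)^{-\ep_{b+1}})=D(b^{\ep_b})+D((a+1)^{-\ep_{a+1}}).
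\end{equation}
\end{lem}
\begin{proof}
After a change of signs, $\ep_k=+$ for all $k$. Assume $m=b-a\ge1$, and for $s\ge0$ put
\[
G_s(z)=z^{a-1}\begin{pmatrix}s-z&s^{(m+1)/2}\\ s^{(m+1)/2}&\sum_{j=0}^ms^jz^{m-j}\end{pmatrix},\qquad X_s(S)=JG_s(S).
\]
For $S\in\oo_T$, the operator $X_s(S)$ is selfadjoint with closed range, and $X_0(S)=(-JS^a)\oplus JS^{b-1}$. For $s>0$, direct multiplication gives
\begin{equation}\label{factor}
\begin{gathered}
X_s(S)=C_s(S)^*\bigl(JS^{a-1}\oplus(-JS^b)\bigr)C_s(S),\\
C_s(z)=(s-z)^{-1/2}\begin{pmatrix}s-z&s^{(m+1)/2}\\0&1\end{pmatrix}.
\end{gathered}
\end{equation}
By \eqref{inertia}, the difference $\kappa_+(X_s)-\kappa_+(X_0)$ is $1$ on the blocks $k^+$ with $a\le k<b$, and $0$ on all other blocks. Let $\mu<\infty$ be the total multiplicity of the former in $T$. Choose $\eta$ so small that $X_0(T)$ has no spectrum in $(0,2\eta]$, and $s_0>0$ so that $\|X_s(T)-X_0(T)\|<\eta/2$ for $s\le s_0$. Then $r_\eta(X_s(T))=\mu$ for $0<s\le s_0$. For large $\nu$, also $\eta\notin\sigma(X_s(S_\nu))$ for $0\le s\le s_0$.

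The number $r_\eta(X_{s_0}(S_\nu))$ will be computed in two ways. First let $\nu\to\infty$, and split $(0,\eta)$ at a point $\eta'$ close to $0$. The part above $\eta'$ eventually contributes $\mu$. By \eqref{congr} and \eqref{factor}, the part below contributes $D(a^+)+D((b+1)^-)$.

Now fix a large $\nu$, and write $S_\nu=UTU^\#$. By \eqref{factor}, $r_\eta(X_s(S_\nu))$ is constant for $0<s\le s_0$. Let $s\to0$, and split $(0,\eta)$ again at a point close to $0$. The upper part eventually contributes $r_\eta(X_0(S_\nu))=D(b^+)+D((a+1)^-)$. Since $U^*X_s(S_\nu)U=X_s(T)$, the lower part contributes $\mu$, by \eqref{congr}. Cancelling the finite number $\mu$ gives \eqref{balance}.
\end{proof}

The defects may be infinite, so no subtraction is used in the next proof.

\begin{prop}\label{suff}
If $\Sigma$ is rigid, then $p_T$ is open.
\end{prop}
\begin{proof}
It suffices to show that all defects vanish for large $\nu$. In that case $S_\nu^k$ is bounded below by $\eta$ on $N(S_\nu^k)^\perp$, so $\|(I-P_{N(S_\nu^k)})P_{N(T^k)}\|\to0$. This gives \eqref{gap}, because an intertwiner from a block of length $k$ to $S$ is a list $(x,Sx,\dots,S^{k-1}x)$ with $x\in N(S^k)$.

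Normalize the signs as in the definition, and put $c=\max(\Lambda\cup\{0\})$, $u_k=D(k^+)$ and $v_k=D(k^-)$. Let $T^h=0$, and take $\nu$ so large that Lemma \ref{defects} applies whenever $b\le h+1$. For the constant chains it says that
\begin{align}
u_a+v_{b+1}&=u_b+v_{a+1}\quad\text{if $k^+\notin\Sigma$ for $a\le k<b$},\label{plus}\\
v_a+u_{b+1}&=v_b+u_{a+1}\quad\text{if $\Lambda\cap[a,b)=\emptyset$}.\label{minus}
\end{align}
Taking $b=h+1$ gives $u_a=v_{a+1}$ for $a>n$, and $v_a=u_{a+1}$ for $a>c$. Hence $u_a=v_a=0$ for $a>n$, which settles the case $n=0$. The next step is to show that
\begin{equation}\label{shift}
u_k=v_{k+1}\quad\text{for all }k\ge1 .
\end{equation}

In case a), \eqref{plus} gives $v_{b+1}=u_b+v_2$ for $b\le n$. The choice $b=n$ shows that $v_2=0$, and \eqref{shift} follows.

In case b), the same identity holds for $b\le n-1$, and $v_n=u_{n+1}=0$. So $v_2=0$, and \eqref{shift} holds for $k\neq n$. It follows that $u_c=v_{c+1}=v_{c+3}=\dots=v_n=0$ and $u_{c+1}=u_{c+3}=\dots=u_n$. Lemma \ref{defects} applies to the alternating chain with $\ep_c=-$ and to $(a,b)=(1,c)$. The left side of \eqref{balance} is then zero, so $v_c=0$. Now \eqref{minus} with $(a,b)=(c-1,c)$ gives $u_{c+1}=0$. Thus $u_n=0$, and \eqref{shift} is proved.

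In both cases $v_1=v_2=0$. Also $v_a=v_{a+2}$ for $a>c$, so $v_a=0$ for $a>c$. Suppose that some $v_k$ is nonzero, and let $s$ and $t$ be the least and the greatest such $k$. Then $3\le s\le t\le c$, and $u_k=0$ outside $[s-1,t-1]$. The equality in \eqref{minus} fails for $(a,b)=(t,t+1)$, and for $(a,b)=(s-3,s-2)$ if $s>3$. Hence $t\in\Lambda$ and $s-3\in\Lambda\cup\{0\}$.

Likewise, \eqref{balance} fails for the alternating chain with $\ep_t=-$ and $(a,b)=(s-2,t)$, and for the alternating chain with $\ep_{s-1}=-$ and $(a,b)=(s-1,t)$. In each case only the left side vanishes. The positive blocks of $\Sigma$ have length at least $c$. So there are $t',s'\in\Lambda$, strictly between $s-3$ and $t$, with $t'\equiv t$ and $s'\equiv s-3$.

If $t\equiv s-3$, then $\Lambda\cup\{0\}$ has three elements of the same parity. Otherwise $s-3,s',t',t$ are distinct, so $s-3=0$ and $\Lambda=\{s',t',t\}$ has odd maximum. Both alternatives contradict the sparseness of $\Lambda$.
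\end{proof}

\subsection{Submanifolds give rigid sets}

Let $A,B$ be nilpotent $J$-selfadjoint operators on a finite dimensional Krein space. By a theorem of Djokovi\'c \cite{Dj}, $B\in\overline{\oo_A}$ if and only if $\kappa_\pm(JB^j)\le\kappa_\pm(JA^j)$ for all $j\ge1$. Introduce two blocks $0^\pm$ acting on the zero space, and put $\Sigma_0=\Sigma\cup\{0^+,0^-\}$. By \eqref{inertia}, in each of the following \emph{moves} the two sides act on isomorphic spaces, and the right side lies in the closure of the orbit of the left side. Here $k\ge0$.
\begin{align*}
l^\ep\oplus k^{-\ep}&\to(l-1)^{-\ep}\oplus(k+1)^\ep, && l\ge k+2;\tag{M1}\\
l^\ep\oplus k^{\ep'}&\to(l-1)^{\ep}\oplus(k+1)^{\ep'}, && l\ge k+2,\quad \ep'=(-1)^{l-k-1}\ep;\tag{M2}\\
l^\ep\oplus k^{\ep}&\to(l-2)^{\ep}\oplus(k+2)^\ep, && l\ge k+4,\quad l\equiv k.\tag{M3}
\end{align*}
A finite set of blocks is \emph{reached forwards} if it arises from $\Sigma_0$ by repeatedly adjoining the right side of a move whose left side is already present. It is \emph{reached backwards} if the same holds with the two sides interchanged. The two blocks on one side of a move may coincide.

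\begin{lem}\label{cycle}
Let $\oo_T$ be locally closed. If $\Gamma$ is reached both forwards and backwards, then it does not contain all the blocks of any move. In particular, this applies to $\Gamma=\Sigma_0$.
\end{lem}
\begin{proof}
Let $T_\Gamma$ be the sum of $T$ and infinitely many copies of each block of $\Gamma$. Each move can be performed on infinitely many copies at once, while infinitely many others are kept. Hence, up to isomorphism, $T_\Gamma\in\overline{\oo_T}$ and $T\in\overline{\oo_{T_\Gamma}}$. As $\oo_T$ is open in its closure, $T_\Gamma$ is isomorphic to $T$, and so $\Gamma=\Sigma_0$.

Suppose that all the blocks of a move $A\to B$ lie in $\Sigma_0$, and let $A_\nu\to B$ with $A_\nu\in\oo_A$. The operators $T\oplus A_\nu$ and $T\oplus B$ are all isomorphic to $T$. Since $B^{l-1}=0\neq A_\nu^{l-1}$, the projections onto the nullspaces of their $(l-1)$-th powers do not converge to the one for $T\oplus B$. So $p_T$ is not open, contrary to Theorem \ref{submanifold}.
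\end{proof}

\begin{prop}\label{nec}
If $\oo_T$ is locally closed, then $\Sigma$ is rigid.
\end{prop}
\begin{proof}
One can assume that the greatest length $n$ in $\Sigma$ is at least $2$. Each step below is valid after any change of signs.

\emph{Step 1: the lengths of the negative blocks form a sparse set.} Suppose that $a^-,b^-,m^-\in\Sigma_0$, where $a<b<m$ have the same parity. Using (M3), the set
\begin{equation}\label{ladder}
\Sigma_0\cup\{\,k^-\,:\,a\le k\le m,\ k\equiv a\,\}
\end{equation}
is reached forwards from $a^-,m^-$, and backwards from $b^-$. This contradicts Lemma \ref{cycle}.

Suppose next that $x^-,y^-,m^-\in\Sigma$, where $x<y<m$, $x\not\equiv y$ and $m$ is odd. Using (M2), the set $\Sigma_0\cup\{k^-:k\le m\}$ is reached forwards from $m^-,0^-$. If $(x,y)=(1,m-1)$, then $\Sigma_0$ contains a move. Otherwise one backward step gives $(x-1)^-$ and $(y+1)^-$, and so two consecutive lengths strictly between $0$ and $m$. Consecutive lengths $t,t+1$ give $t-1,t+2$. Thus the same set is reached backwards, again a contradiction.

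\emph{Step 2: opposite blocks.} Call two blocks of positive length \emph{opposite} if their lengths have the same parity and their signs differ. Let $\Omega$ consist of $\Sigma_0$ and all blocks of length less than $n$. It contains a move, and it is reached forwards by (M1) and (M2) with $k=0$. So the largest subset $\Delta$ of $\Omega$ which is reached backwards is not $\Omega$. In view of the moves
\begin{equation}\label{small}
(t+1)^\ep\oplus(t-1)^{-\ep}\to t^+\oplus t^-,
\end{equation}
$\Delta$ cannot contain both $t^+$ and $t^-$ if $1\le t\le n-2$. Nor can it if $t=n-1$ and $n^+,n^-\in\Sigma$.

Suppose that $\Delta$ contains opposite blocks of lengths $x\le y\le n-2$. By (M1) and (M2), it contains $(x-1)^\pm$ and $(y+1)^\pm$. Hence $x=1$, $y=n-2$, and $\Sigma$ has only one block $n^\ep$ of length $n$. By \eqref{small}, $(n-2)^{-\ep}\in\Delta$, so $(n-2)^\ep\notin\Delta$. Therefore:
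\begin{equation}\label{exception}
\text{opposite blocks of lengths $\le n-2$ in $\Delta$ can only be $1^\ep$ and $(n-2)^{-\ep}$.}
\end{equation}
These two blocks cannot both lie in $\Sigma$. If they did, $\Sigma_0\cup\{(n-1)^\pm\}$ would be reached backwards from them and forwards by \eqref{small}, and it would contain that move.

Suppose now that $n^+,n^-\in\Sigma$ and that $\Sigma$ has opposite blocks of lengths $x$ and $n-1$. As before $(x-1)^\pm\in\Delta$, so $x=1$, and $\Sigma_0$ contains a move (M1). This is impossible.

If $\Sigma$ has no opposite blocks of lengths less than $n$, a change of signs makes all blocks of those lengths negative, and a) holds. In the remaining case it has been shown that, after a change of signs,
\[
n^+,\ (n-1)^+,\ c^-\in\Sigma,\qquad n^-\notin\Sigma,\qquad c\equiv n-1 .
\]

\emph{Step 3: condition b).} Among the moves (M2) are
\begin{equation}\label{extra}
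n^+\oplus k^-\to(n-1)^+\oplus(k+1)^-,\qquad 0\le k\le n-2,\quad k\equiv n .
\end{equation}
Let $b^-\in\Sigma$ with $b\equiv c$. Then $(b-1)^-\notin\Sigma_0$ by \eqref{extra}, so $b\ge2$. Suppose that $k^-\in\Sigma$ for some $k>b$. Choose $a\in\{0,1\}$ and $m\in\{k,k+1\}$ with the parity of $b$. Each of $a^-$ and $m^-$ either lies in $\Sigma_0$ or is produced by \eqref{extra}. So \eqref{ladder} is reached both ways, a contradiction. Hence $c$ is the greatest length of a negative block and the only such length of its parity, and $(c-1)^-\notin\Sigma_0$.

It remains to exclude $t^+\in\Sigma$ with $t\le n-2$. If $t\equiv c$, then $t^+$ and $c^-$ are opposite, so $c=n-1$ by Step 2. Reversing the signs in this parity gives a set containing $n^+$, $(n-1)^\pm$ and $t^-$, contrary to the previous paragraph. If $t\equiv n$, then $t^+$ is opposite to $(c-1)^-$, which lies in $\Delta$ by \eqref{extra}. By \eqref{exception}, $t=1$. But then $\Sigma_0$ contains the move $n^+\oplus0^+\to(n-1)^+\oplus1^+$.
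\end{proof}

\subsection{The classification}

The theorem of Fialkow and Herrero \cite[Theorem 16.1]{AFHV} takes care of the non-real eigenvalues. It states that the similarity orbit of a Hilbert space operator has local continuous cross sections if and only if the operator is similar to a sum of copies of finitely many Jordan cells, in which at most one cell for each eigenvalue has infinite multiplicity.

\begin{teo}\label{selfadjoint}
The orbit of a $J$-selfadjoint operator $T$ satisfies the conditions of Theorem \ref{submanifold} if and only if $T$ is of finite type and:
\begin{enumerate}
\item[i)] for each real eigenvalue $\lambda$, the set of blocks $k^\ep$ such that $\lambda+k^\ep$ has infinite multiplicity is rigid;
\item[ii)] for each non-real eigenvalue, at most one size of Jordan cell has infinite multiplicity.
\end{enumerate}
\end{teo}
\begin{proof}
By Theorem \ref{submanifold}, one can assume that $T$ is of finite type. Its Riesz projections for the sets $\{\lambda,\bar\lambda\}$ are $J$-selfadjoint, and they are given by the same polynomials at all points of $\oo_T$. Let $S_\nu\to T$ in $\oo_T$. By Remark \ref{semisimple} and Lemma \ref{root}, conjugation by $J$-unitaries tending to $I$ makes the Riesz projections of $S_\nu$ equal to those of $T$. Any $J$-unitary carrying $T$ to $S_\nu$ then commutes with them. So $p_T$ is open if and only if the orbit map of each spectral summand is open.

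For real $\lambda$, apply Propositions \ref{suff} and \ref{nec}. For non-real $\lambda$, the summand is isomorphic to $B\oplus B^*$ on the Krein space $\kk\oplus\kk$ of Corollary \ref{similarity}, with $\sigma(B)=\{\lambda\}$. The operators $P$ and $B\oplus0$ are polynomials in $B\oplus B^*=(B\oplus0)+(B\oplus0)^\#$. By the proof of that corollary, the orbit map is open exactly when $\mathcal S(B)$ has local continuous cross sections. This is condition ii).
\end{proof}

\begin{rem}\label{swindle}
The set $\{2^+,2^-,3^+\}$ is rigid. So the corresponding $J$-unitary orbit is a submanifold, although the similarity orbit is not.

The set $\{2^+,2^-,5^+\}$ is not rigid. Yet no finite sum of these blocks lies in the closure of the orbit of a different one: the signature of $J$ fixes the number of blocks $5^+$, and then the dimension and $\kappa_\pm(JA)$ fix the others. The obstruction is of infinite dimensional nature. The block $5^+$ degenerates to $3^-\oplus1^+\oplus1^+$, and $3^-\oplus1^+$ degenerates to $2^+\oplus2^-$. With infinitely many copies, the surplus of blocks $1^+$ disappears.
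\end{rem}

\end{document}
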